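# Uniqueness of the spectral limit for general random matrix flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Małecki and Pérez proved that the empirical spectral process of a general matrix diffusion converges *provided* a nonlinear limit equation has a unique solution. We prove this uniqueness, among all measure-valued solutions, for large classes of coefficients. They include Lipschitz coefficients with arbitrarily degenerate noise, nondegenerate Lipschitz noise with Hölder drift, and Wigner, Wishart or Jacobi noise with merely continuous drift. For the Wishart equation on the whole line we find the exact threshold for uniqueness.

## 1. Setting and earlier results

Fix $T>0$. Write $\langle x\rangle=1+|x|$, $\mu(f)=\int f\,d\mu$ and $\phi[x,y]=\frac{\phi(x)-\phi(y)}{x-y}$, with $\phi[x,x]=\phi'(x)$. Let $\mathcal P_1$ be the set of probability measures on $\mathbb R$ with finite first moment.

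Let $\mathbf X^n$ be any solution, with deterministic self-adjoint initial value, of

$$d\mathbf X^n=n^{-1/2}\big(g_n(\mathbf X^n)\,d\mathbf B\,h_n(\mathbf X^n)+h_n(\mathbf X^n)\,d\mathbf B^*g_n(\mathbf X^n)\big)+b_n(\mathbf X^n)\,dt. \tag{1}$$

The entries of the $n\times n$ matrix $\mathbf B$ are independent Brownian motions. They are either standard real ($\beta=1$) or complex with independent standard real and imaginary parts ($\beta=2$). Let $\mu^n_t$ be the empirical eigenvalue distribution of $\mathbf X^n_t$.

Our **standing assumptions** on the coefficients are those of [MP], whose $b_n/n$ is our $b_n$:

- the coefficients are continuous and $g_n^2+h_n^2+|b_n|\le C_0\langle x\rangle$;
- $g_n^2\to g^2$, $h_n^2\to h^2$ and $b_n\to b$ locally uniformly, where $g,h\ge0$.

Put

$$G(x,y)=\beta\big(g^2(x)h^2(y)+g^2(y)h^2(x)\big),\qquad V_\mu(\phi)=\mu(b\phi)+\tfrac12\iint\phi[x,y]\,G(x,y)\,\mu(dx)\mu(dy).$$

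A **solution** is a weakly continuous path $(\mu_t)_{t\le T}$ of probability measures such that

$$\mu_t(f)=\mu_0(f)+\int_0^tV_{\mu_s}(f')\,ds\qquad\text{for all }f\in C_c^2(\mathbb R). \tag{E}$$

The main theorem of [MP] assumes uniformly bounded eighth moments at time $0$. It states that $(\mu^n)$ is tight, that its limit points solve (E), and that it converges if (E) has a unique solution. Song, Yao and Yuan [SYY] proved a similar compactness result for non-colliding systems under a logarithmic moment bound.

The strongest uniqueness results I know are the following.

- Special polynomial models are solved by moments or Stieltjes transforms [RS, CG, MP].
- Li, Li and Xie [LLX] treat constant $G$ with a potential whose second derivative is bounded below.
- Bertucci, Debbah, Lasry and Lions [BDLL] prove uniqueness of *viscosity* solutions of the integrated equation for monotone kernels. The sequel [BLL] treats Lipschitz viscosity solutions for smooth non-monotone kernels. It also considers vanishing diagonals and certain singular drifts. These results concern a different class of solutions from (E).
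- Uniqueness can fail. For $g^2=|x|$, $h=1$ and a small constant drift, [MP] constructs several solutions starting from $\delta_0$.

The November 2026 paper [LMSY, §1.2] records that uniqueness for (E) has not been established in general. See also [WY, §1.1] on the related question of convergence to free diffusions.

## 2. Results

Let $I\subset\mathbb R$ be a closed interval with nonempty interior. A *solution in $I$* is one whose measures are all carried by $I$.

We call $b$ *one-sided Lipschitz* if $b(y)-b(x)\le L_b(y-x)$ for all $x\le y$, with some $L_b\ge0$. We call $b$ *Dini* if it has a concave modulus of continuity $\omega$ with $\int_0^1\omega(s)\,ds/s<\infty$. Hölder functions are Dini.

**Theorem 1.** Suppose that $\mu_0^n\to\mu_0$ weakly and that the spectra of the $\mathbf X^n$ stay in $I$, which is no restriction when $I=\mathbb R$. Assume one of the following.

- **(a) Degenerate noise.** On each compact subinterval of $I$, the drift $b$ is one-sided Lipschitz, and either $g,h$ are Lipschitz or $g^2,h^2$ are $C^{1,1}$. The measure $\mu_0$ has compact support.
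- **(b) Dini drift.** $I=\mathbb R$, the functions $g,h$ are positive and locally Lipschitz, $b$ is locally Dini, and $\mu_0$ has compact support.
- **(c) Continuous drift.** $g^2,h^2$ are concave and Lipschitz on $I$, we have $G(x,y)>0$ for $x\ne y$ in $I$, and $\mu_0\in\mathcal P_1$.
- **(d) Wishart noise on the line.** $I=\mathbb R$, $g^2=|x|$, $h=1$, $|b(0)|\ge\beta$, and $\mu_0\in\mathcal P_1$.

Then there is exactly one solution $\mu$ in $I$ starting from $\mu_0$. For every $\varepsilon>0$ there is $c>0$ such that, for all large $n$,

$$\mathbb P\Big(\sup_{t\le T}d_{BL}(\mu^n_t,\mu_t)>\varepsilon\Big)\le e^{-cn^2},$$

where $d_{BL}$ is the bounded-Lipschitz metric. In particular $\mu^n\to\mu$ almost surely.

Compact support can be replaced by $\mu_0\in\mathcal P_1$ under the following global hypotheses.

- **(a′)** On $I$, the drift $b$ is one-sided Lipschitz, and either $g,h$ are bounded and Lipschitz or $g^2,h^2$ are concave and Lipschitz.
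- **(b′)** On $I=\mathbb R$, the functions $g,h$ are Lipschitz and lie between two positive constants, and $b$ is bounded and Dini.

Case (c) asks nothing of $b$ beyond the standing assumptions. It covers Wigner noise ($g,h$ constant on $\mathbb R$), Wishart noise ($g^2=x$, $h=1$ on $[0,\infty)$) and Jacobi noise ($g^2=x$, $h^2=1-x$ on $[0,1]$). Case (d) removes the extra positivity hypotheses from the Wishart universality theorem of [MP, §6].

Remark 2 of [MP] says that Lipschitz continuity of $g,h,b$ does not ensure uniqueness. By (a) it does, for compactly supported data. The example in [MP] has $g=\sqrt{|x|}$, which is not Lipschitz.

Cases (a), (a′), (c) and (d) come from a stability theorem. Put $K(x,y)=G(x,y)/(x-y)$ and $K(x,x)=0$. Consider the following conditions on $I$, with $L\ge0$:

$$|G(x,y)-G(x',y)|\le C\langle y\rangle|x-x'|, \tag{K1}$$

$$\partial_1K(x,y)\le L\quad\text{for every }y\text{ and a.e. }x\ne y. \tag{K2}$$

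A *kink* is an interior point $a$ of $I$ such that $G(a,a)=0$ but $K(y,a)\not\to0$ as $y\to a$. A solution in $I$ is *admissible* if, for a.e. $t$, it has no atom at a kink. If there are no kinks, every solution is admissible.

**Theorem 2.** Assume (K1) and (K2). Let $\mu,\nu$ be admissible solutions in $I$ with $\mu_0,\nu_0\in\mathcal P_1$.

1. If $b$ is one-sided Lipschitz, the Wasserstein distance satisfies $W_1(\mu_t,\nu_t)\le e^{(L_b+2L)t}W_1(\mu_0,\nu_0)$.
2. If $L=0$ and $G(x,y)>0$ for $x\neq y$, then for every continuous $b$ the Kolmogorov distance satisfies $d_K(\mu_t,\nu_t)\le d_K(\mu_0,\nu_0)$.

**Theorem 3 (sharpness).**

1. Let $g^2=|x|$, $h=1$ and $|b(0)|<\beta$. For each $m\in[0,1-|b(0)|/\beta)$ there is a solution from $\delta_0$ with $\mu_t\{0\}=m$ for a.e. $t$. Exactly one solution has $m=0$.
2. For each $\gamma\in(0,1)$, uniqueness in (a) can fail if $g,h$ are only $\gamma$-Hölder, even with $b(x)=-x$.

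I do not settle the case of a general positive Lipschitz $G$ with merely continuous drift.

The main tool is Proposition 8. It compares the quantiles of two arbitrary solutions after shifting one of them by a mass $\kappa$. The unmatched mass exerts a repulsion that can absorb the oscillation of a rough drift. Comparison through distribution functions and monotone kernels is the viewpoint of [BDLL]. Our proof uses Kruzhkov's doubling of variables [Kr], and Lemma 9 adapts the modulus-of-continuity method of [KNV].

## 3. Preliminaries

### 3.1 Test functions and moments

Let $w$ be a nondecreasing function of $|x|$. Then

$$\langle x\rangle|\phi|+\langle x\rangle^2|\phi'|\le w\quad\Longrightarrow\quad\langle x\rangle\langle y\rangle|\phi[x,y]|\le4\max(w(x),w(y)). \tag{2}$$

To see this, take $|x|\le|y|$. If $|x-y|\le\langle y\rangle/2$, use the mean value theorem. Otherwise bound $\phi(x)$ and $\phi(y)$ separately.

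Next let $\sigma\in C^1$ have derivative supported in $[-1,1]$, and put $\sigma_\delta=\sigma(\cdot/\delta)$. Then

$$|\sigma_\delta[z,z']|\,(|z|+|z'|)\le2\|\sigma'\|_\infty+2\|\sigma\|_\infty. \tag{3}$$

By scaling we may take $\delta=1$. If the left side is nonzero, the segment from $z$ to $z'$ meets $[-1,1]$, so $|z|+|z'|\le2+|z-z'|$. This gives (3).

Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$.

**Lemma 4.** Let $\mu$ be a solution.

1. Equation (E) holds for $f\in C^2$ whenever $|f|+\langle x\rangle|f'|+\langle x\rangle^2|f''|\le w$, with $w$ as above and $\sup_t\mu_t(w)<\infty$.
2. For $k\ge1$, $\sup_t\mu_t(\langle x\rangle^k)\le C_{k,T}\,\mu_0(\langle x\rangle^k)$.
3. If $\mu_0$ is carried by $[-R_0,R_0]$, then all $\mu_t$ are carried by a compact interval depending only on $R_0,C_0,T$.

*Proof.* For part 1, apply (E) to $f\chi(\cdot/N)$ and use (2) and dominated convergence.

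For part 2, put $p=(1+x^2)^{k/2}$ and $f=p/(1+p/N)$. Part 1 applies with $w=C_kf$, where $C_k$ does not depend on $N$. By (2), $|V_{\mu_t}(f')|\le C\mu_t(f)$. Apply Gronwall's lemma and let $N\to\infty$.

For part 3, let $M_k(t)=\int\max(1,|x|)^k\,d\mu_t$. For $f=|x|^k$ with $k\ge2$ we have $|f'[x,y]|\le k\sum_{i=0}^{k-2}|x|^i|y|^{k-2-i}$. Hence, with $C$ independent of $k$,

$$M_k(t)\le1+R_0^k+Ck\int_0^t\Big(M_k+\sum_{i=1}^{k-1}M_iM_{k-i}\Big)ds.$$

Set $N_k=\sup_tk^2R^{-k}e^{-30Ckt}M_k(t)$, which is finite. Choose $R$ so that $N_1\le1$ and $k^2R^{-k}(1+R_0^k)\le\frac12$ for all $k$.

We have $\sum_{i=1}^{k-1}i^{-2}(k-i)^{-2}\le14k^{-2}$. So if $N_i\le1$ for all $i<k$, then $N_k\le\frac12+(N_k+14)/30$, that is, $N_k\le1$. Letting $k\to\infty$ shows that $\mu_t$ is carried by $\{|x|\le Re^{30CT}\}$. ∎

### 3.2 Compactness

This is the standard argument of [RS, CG], arranged so that it needs no moments.

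Call $f\in C^2$ *tame* if $\langle x\rangle|f'|+\langle x\rangle^2|f''|$ is bounded. Let $V^n$ denote $V$ with coefficients $g_n,h_n,b_n$. For tame $f$, the integrands of $V^n_\mu(f')$ are bounded uniformly in $n$, by (2). For a path $m$ put

$$\mathcal R_n(m,f)=\sup_t\Big|m_t(f)-m_0(f)-\int_0^tV^n_{m_s}(f')\,ds\Big|.$$

Let $\mu_0^n\to\mu_0$. Choose $R_k\ge1$ with $R_{k+1}\ge2R_k$ and $\sup_n\mu_0^n(|x|>R_k)\le2^{-k}$. Then $f_0=\sum_{k\ge1}(1-\chi(\cdot/R_k))$ is tame, tends to infinity, and satisfies $\mu_0^n(f_0)\le1$. Choose $f_1,f_2,\ldots\in C_c^2$ containing, for every $N$, a $C^2$-dense subset of the functions supported in $[-N,N]$.

**Lemma 5.** Let $m^n$ be continuous paths of probability measures with $m_0^n=\mu_0^n$. Suppose that, along a subsequence, $\mathcal R_n(m^n,f_j)\to0$ for every $j\ge0$. Then a further subsequence converges uniformly to a solution starting from $\mu_0$.

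*Proof.* The numbers $m_t^n(f_0)$ are bounded, so all $m^n_t$ lie in one weakly compact set. For $j\ge1$ the continuous functions $t\mapsto m_t^n(f_j)$ are uniformly Lipschitz up to an error tending to zero, hence equicontinuous. Arzelà–Ascoli gives a limit.

The integrands of $V^n(f_j')$ are continuous, uniformly bounded and locally uniformly convergent. So the limit satisfies (E) for each $f_j$ with $j\ge1$, and by (2) for all $f\in C_c^2$. ∎

**Proposition 6.** Suppose that $\mu_0^n\to\mu_0$ and that the spectra stay in $I$. For each $\varepsilon>0$ there is $c>0$ such that, for large $n$, with probability at least $1-e^{-cn^2}$ the path $\mu^n$ is uniformly within $\varepsilon$ of some solution in $I$ starting from $\mu_0$. In particular such a solution exists.

*Proof.* Itô's formula [MP, Proposition 1], which is valid through collisions, states that

$$\mu_t^n(f)=\mu_0^n(f)+M_t+\int_0^t\Big(V^n_{\mu^n_s}(f')+\tfrac{2-\beta}{n}\mu_s^n(f''g_n^2h_n^2)\Big)ds.$$

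Here $M$ is a continuous local martingale with quadratic variation $4n^{-2}\int_0^t\mu_s^n\big((f'g_nh_n)^2\big)ds$. The formula extends from $C_b^2$ to tame $f$ by localization.

For tame $f$, the last drift term is $O(1/n)$ and the quadratic variation is $O(n^{-2})$, with deterministic constants. The exponential martingale inequality gives $\mathbb P(\mathcal R_n(\mu^n,f)>\delta)\le2e^{-c(f,\delta)n^2}$ for large $n$.

There is an $N$ with the following property. If $n\ge N$, any path in $I$ starting at $\mu_0^n$ with $\max_{j\le N}\mathcal R_n(\cdot,f_j)\le1/N$ is within $\varepsilon$ of a solution in $I$ from $\mu_0$. Otherwise counterexamples for $N=1,2,\ldots$ would contradict Lemma 5. A union bound finishes the proof. ∎

Equation (1) has continuous coefficients of linear growth, so it has global weak solutions. Hence (E) has a solution on $\mathbb R$ from every $\mu_0$.

### 3.3 Atoms

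Let $\theta_\eta$ be the centered Gaussian density of variance $\eta^2$, and let $\Theta$ be the standard normal distribution function. Let $\mu$ be a solution with $\mu_0\in\mathcal P_1$, and let $F_t^\eta$ be the distribution function of $\mu_t*\theta_\eta$.

By Lemma 4, $\partial_tF^\eta_t(x)=-V_{\mu_t}(\theta_\eta(x-\cdot))$. First moments are bounded and $G\le C\langle x\rangle\langle y\rangle$. Fubini's theorem therefore gives, for bounded Borel $A$,

$$\int|\partial_tF_t^\eta|\,dx\le C_\eta,\qquad\int A\,\partial_tF_t^\eta\,dx=-V_{\mu_t}(\theta_\eta*A). \tag{4}$$

**Lemma 7.** Let $\mu$ be a solution in $I$ with $\mu_0\in\mathcal P_1$.

1. For a.e. $t$, every atom $a$ of $\mu_t$ satisfies $G(a,a)=0$.
2. Assume (K1), and fix $a\in I$ with $G(a,a)=0$. Then $K(a,\cdot)$ is bounded on $I$, and for a.e. $t$,
$$\mu_t\{a\}\,v_{\mu_t}(a)=0,\qquad\text{where }v_\mu(a)=b(a)+\int K(a,y)\,\mu(dy).$$

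*Proof.* (1) The quantity $\int F_t^\eta(1-F_t^\eta)\,dx$ is bounded uniformly for $\eta\le1$. By (4), its derivative is $V_{\mu_t}(\phi)$ with $\phi=\theta_\eta*(2F_t^\eta-1)$. This $\phi$ is increasing, $|\phi|\le1$, and $\phi'(a)\ge c\,\mu_t\{a\}/\eta$. Keeping only the diagonal in the double integral gives

$$\frac1\eta\int_0^T\sum_aG(a,a)\,\mu_t\{a\}^3\,dt\le C.$$

Let $\eta\to0$.

(2) By (K1), $G(x,y)\le C\langle y\rangle|x-a|+C\langle a\rangle|y-a|$. In particular $K(a,\cdot)$ is bounded.

Test (E) with a primitive of $\phi_\eta=\chi((\cdot-a)/\eta)$ of size $O(\eta)$. By (3), $|\phi_\eta[x,y]|\,G(x,y)\le C_a\langle y\rangle$. Also $\phi_\eta[x,y]G(x,y)\to(1_{x=a}-1_{y=a})K(x,y)$ pointwise. Dominated convergence gives $\int_0^t\mu_s\{a\}v_{\mu_s}(a)\,ds=0$ for every $t$. ∎

## 4. The comparison inequality

Assume (K1) and (K2). Let $\mu,\nu$ be admissible solutions in $I$ with initial data in $\mathcal P_1$. Let $F_t,H_t$ be their distribution functions and $X_t,Y_t$ their quantile functions.

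Let $\kappa:[0,T]\to[0,1)$ be absolutely continuous and nondecreasing. Let $r\ge0$ be bounded and measurable, with $r(t)\mu_t\le$ Lebesgue measure. The choice $r=0$ is always allowed.

We suppress $t$. For $u,v\in J=(0,1-\kappa)$ put

$$x_u=X(u+\kappa),\qquad y_u=Y(u),\qquad z_u=y_u-x_u,\qquad\Delta(u,v)=K(y_u,y_v)-K(x_u,x_v),$$

$$P(u)=\int_0^\kappa K(x_u,X(v))\,dv+\int_{1-\kappa}^1K(Y(v),y_u)\,dv,\qquad E=\int_J(z_u)_+\,du=\int(F-H-\kappa)_+\,dx.$$

Both integrands in $P$ are nonnegative. They represent the repulsion of the unmatched mass.

**Proposition 8.** We have $E(t)\le E(0)+\int_0^tD(s)\,ds$ for a measurable function $D$ with the following property. For a.e. $t$ there is a set $S$ with $\{z>0\}\subset S\subset\{z\ge0\}$ such that

$$D=\int_S\Big(b(y_u)-b(x_u)-P(u)-r\dot\kappa+\int_{J\setminus S}\Delta(u,v)\,dv\Big)du, \tag{5}$$

$$\Delta(u,v)\le L(z_u-z_v)\qquad\text{for }u\in S,\ v\in J\setminus S. \tag{6}$$

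*Proof.* We discard the null set of times at which admissibility fails, or Lemma 7(1) fails, or Lemma 7(2) fails at an endpoint of $I$. Integrals below may equal $-\infty$. Their integrands always have integrable upper bounds, so they can be added and rearranged.

**Step 1: doubling of variables.** Take a nondecreasing $\sigma\in C^1$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\Sigma_\delta(z)=\int_0^z\sigma_\delta$. A superscript $\eta$ refers to the measures convolved with $\theta_\eta$. By Tonelli's theorem,

$$E_{\eta,\delta}:=\int_J\Sigma_\delta\big(Y^\eta(u)-X^\eta(u+\kappa)\big)\,du=\iint\sigma_\delta'(y-x)\big(F^\eta(x)-H^\eta(y)-\kappa\big)_+\,dx\,dy.$$

Apply the chain rule in $t$ to the last integrand and use (4). This gives, in integrated form,

$$\dot E_{\eta,\delta}=V_\mu(-\theta_\eta*A_\eta)+V_\nu(\theta_\eta*B_\eta)-\dot\kappa\int A_\eta\,dx, \tag{7}$$

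where

$$A_\eta(x)=\sigma_\delta\big(Y^\eta(F^\eta(x)-\kappa)-x\big),\qquad B_\eta(y)=\sigma_\delta\big(y-X^\eta(H^\eta(y)+\kappa)\big).$$

Here $Y^\eta=-\infty$ on $(-\infty,0]$ and $X^\eta=+\infty$ on $[1,\infty)$.

Quantile and distribution functions are nondecreasing. So the difference quotients of $-A_\eta$ and $B_\eta$ are at most $\|\sigma_\delta'\|_\infty$. The same holds after convolution with $\theta_\eta$.

**Step 2: the limit $\eta\to0$.** Let $Z\sim\mu$, and let $N$ be an independent standard normal variable. Then

$$F^\eta(Z+\eta N)=\int\Theta\Big(\frac{Z-x}\eta+N\Big)\mu(dx)\longrightarrow U:=\mu(-\infty,Z)+\Theta(N)\,\mu\{Z\}.$$

The variable $U$ is uniform on $(0,1)$, and $X(U)=Z$ almost surely. This is the distributional transform [Rü].

Let $\zeta_\delta(u)=\sigma_\delta(z_u)$ on $J$, and $\zeta_\delta=0$ elsewhere. We have $Y^\eta(u_\eta)\to Y(u)$ whenever $u_\eta$ tends to a continuity point $u$ of $Y$. Hence $A_\eta(Z+\eta N)\to\zeta_\delta(U-\kappa)$ almost surely, and so

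$$(\theta_\eta*A_\eta)(Z)\longrightarrow\mathbb E[\zeta_\delta(U-\kappa)\mid Z]\quad\text{a.s.}$$

Put $\phi_\eta=-\theta_\eta*A_\eta$. By Lemma 7(1), the integrand $\phi_\eta[x,y]G(x,y)$ equals $(\phi_\eta(x)-\phi_\eta(y))K(x,y)$ for $\mu\otimes\mu$-a.e. $(x,y)$. By Step 1 it is at most $\|\sigma'_\delta\|_\infty G$. The reverse Fatou lemma gives

$$\limsup_{\eta\to0}V_\mu(\phi_\eta)\le Q_X\big(-\zeta_\delta(\cdot-\kappa)\big),$$

where

$$Q_X(\psi)=\int_0^1\psi\,b(X)\,du+\iint_{0<v<u<1}(\psi(u)-\psi(v))\,K(X(u),X(v))\,du\,dv.$$

We removed the conditional expectations by conditioning on two independent copies of $Z$. This is allowed because $\psi=-\zeta_\delta(\cdot-\kappa)$ satisfies $\psi(u)-\psi(v)\le\|\sigma_\delta'\|_\infty(X(u)-X(v))$ for $v<u$. The new integrand is therefore again at most $\|\sigma_\delta'\|_\infty G$.

In the same way, $\limsup V_\nu(\theta_\eta*B_\eta)\le Q_Y(\zeta_\delta)$. Moreover

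$$\int A_\eta\,dx\ge r\int A_\eta\,dF^\eta\longrightarrow r\int\zeta_\delta\,du.$$

Finally, $X^\eta\to X$ and $Y^\eta\to Y$ in $L^1$. The right side of (7) is bounded above uniformly in $t$ and $\eta$, so reverse Fatou also applies in time. We obtain

$$\Big[\int_J\Sigma_\delta(z_u)\,du\Big]_0^t\le\int_0^t\mathcal D(\zeta_\delta)\,ds,\qquad\mathcal D(\zeta):=Q_Y(\zeta)+Q_X(-\zeta(\cdot-\kappa))-r\dot\kappa\int\zeta. \tag{8}$$

Separating the pairs that involve the unmatched mass gives

$$\mathcal D(\zeta)=\int_J\zeta(u)\big(b(y_u)-b(x_u)-P(u)-r\dot\kappa\big)du+\iint_{u,v\in J,\ v<u}(\zeta(u)-\zeta(v))\,\Delta(u,v)\,du\,dv. \tag{9}$$

**Step 3: the limit $\delta\to0$.** For $v<u$ put $p=x_u-x_v$, $q=y_u-y_v$, $G_x=G(x_u,x_v)$ and $G_y=G(y_u,y_v)$. If $p,q>0$, then

$$(z_u-z_v)\Delta(u,v)=G_x+G_y-\frac qpG_x-\frac pqG_y\le\big(\sqrt{G_x}-\sqrt{G_y}\big)^2\le|G_x-G_y|.$$

If $p=0$, then $x_u$ is an atom of $\mu$, so $G_x=0$ and the final bound still holds. The case $q=0$ is the same. By (K1) and (3),

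$$(\zeta_\delta(u)-\zeta_\delta(v))\,\Delta(u,v)\le\sigma_\delta[z_u,z_v]\,|G_x-G_y|\le C\big(\langle y_v\rangle+\langle x_u\rangle\big),$$

uniformly in $\delta$. Reverse Fatou in (8) now gives $E(t)\le E(0)+\int_0^tD$, with $D=\mathcal D(1_{\{z>0\}})$.

**Step 4: the endpoints of $I$.** Start with $S=\{z>0\}$. For a finite endpoint $a$, the sets $J_x=\{u:x_u=a\}$ and $J_y=\{u:y_u=a\}$ are nested.

- If $a=\min I$ and $J_y\subset J_x$, add $J_y$ to $S$.
- If $a=\max I$ and $J_x\subset J_y$, add $J_x$ to $S$.

In these two cases both sets now lie in $S$. In the remaining cases both are disjoint from $S$. So $1_S$ is constant on each of $J_x$ and $J_y$.

These additions do not change $\mathcal D$. Indeed, suppose an added set $J'$ has positive measure. Then both measures have an atom at $a$, so $r=0$. By Lemma 7,

$$\mathcal D(1_{J'})=|J'|\,\big(v_\nu(a)-v_\mu(a)\big)=0,$$

with absolutely convergent integrals. Thus $D=\mathcal D(1_S)$. Since $\Delta$ is antisymmetric, (9) becomes (5).

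**Step 5: proof of (6).** For a compact interval in $I$ write $k([p,q])=K(q,p)$. By (K2) and the antisymmetry of $K$,

$$k(O)-k(O')\le L(|O|-|O'|)\qquad\text{whenever }O'\subset O\text{ and }|O'|>0. \tag{10}$$

Let $u\in S$ and $v\notin S$, so that $x_u\le y_u$ and $y_v\le x_v$.

- If $v<u$, take $O'=[x_v,x_u]$ and $O=[y_v,y_u]$.
- If $u<v$, take $O'=[y_u,y_v]$ and $O=[x_u,x_v]$.

In both cases $O'\subset O$, $\Delta(u,v)=k(O)-k(O')$ and $|O|-|O'|=z_u-z_v$. This proves (6) when $|O'|>0$, and (6) is trivial when $|O|=0$.

It remains to treat $O'=\{a\}$ with $|O|>0$. Then $a$ is an atom of $\mu$ or $\nu$, so $G(a,a)=0$. By Step 4 it is not an endpoint of $I$, and by admissibility it is not a kink. Apply (10) to the segment between $a$ and $y\in O$, and let $y\to a$. This gives $k(O)\le L|O|$, which is (6). ∎

## 5. Proof of Theorem 2

**Part 1.** Take $\kappa=r=0$. By (5) and (6),

$$D\le(L_b+L)\int z_++L\int z_-.$$

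Add the same inequality with $\mu$ and $\nu$ exchanged. Since $W_1=\int|z|$, Gronwall's lemma gives the claim.

**Part 2.** We may assume $d_K(\mu_0,\nu_0)<1$. Take $r=0$ and a constant $\kappa\in(d_K(\mu_0,\nu_0),1)$. Then $E(0)=0$.

By (10) with $L=0$, the function $k$ does not decrease when an interval shrinks to a nondegenerate subinterval. It is also positive on nondegenerate intervals. So every interior point with $G(a,a)=0$ is a kink. Hence, for a.e. $t$, neither measure has an atom in the interior of $I$.

By tightness there are $c_-<c_+$ in $I$ with $X_t(\kappa/2)\ge c_-$ and $Y_t(1-\kappa/2)\le c_+$ for all $t$. For $u\in S$ we then have $c_-\le x_u\le y_u\le c_+$. Put $k_0=K(c_+,c_-)>0$. Choose $\delta\in(0,c_+-c_-)$ such that $|b(y)-b(x)|\le k_0\kappa/2$ whenever $x,y\in[c_-,c_+]$ and $|x-y|<\delta$.

We claim that $b(y_u)-b(x_u)-P(u)\le Cz_u$ on $S$, with $C=2\delta^{-1}\max_{[c_-,c_+]}|b|$. This is clear if $z_u=0$ or $z_u\ge\delta$.

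If $0<z_u<\delta$, then one of $x_u,y_u$ is interior to $I$, so it is not an atom. If it is $x_u$, then $c_-\le X(v)<x_u$ for $v\in(\kappa/2,\kappa)$, and so $K(x_u,X(v))\ge k_0$. If it is $y_u$, argue in the same way with $v\in(1-\kappa,1-\kappa/2)$. Either way $P(u)\ge k_0\kappa/2$, which proves the claim.

By (6), $\Delta\le0$ in (5). Hence $D\le CE$, and so $E\equiv0$. This means $F_t-H_t\le\kappa$. Exchange $\mu$ and $\nu$, and let $\kappa\downarrow d_K(\mu_0,\nu_0)$. ∎

## 6. Dini drift

In this section we assume (b′). Then $G$ is Lipschitz and lies between two positive constants.

**Lemma 9.** From every $\mu_0$ there is a solution whose density is at most $Ct^{-1/2}$ for $0<t\le T$.

*Proof.* Take $n$ distinct points whose empirical measures converge to $\mu_0$. Starting from them, take a local solution $x_1<\dots<x_n$ of

$$\dot x_i=b(x_i)+\frac1n\sum_{k\ne i}K(x_i,x_k).$$

It exists by Peano's theorem.

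*Change of variables.* Put $\psi(x)=\int_0^xG(y,y)^{-1/2}dy$ and $\xi_i=\psi(x_i)$. The map $\psi$ is bi-Lipschitz and $\psi'$ is Lipschitz. Define $\Gamma$ by

$$\Gamma(\psi(x),\psi(y))=\psi'(x)\,\psi[x,y]\,G(x,y).$$

Then $\Gamma$ is Lipschitz and equals $1$ on the diagonal. With $R(\xi,\xi')=(\Gamma(\xi,\xi')-1)/(\xi-\xi')$ and $\tilde b=(\psi'b)\circ\psi^{-1}$,

$$\dot\xi_i=\tilde b(\xi_i)+\frac1n\sum_{k\ne i}\Big(\frac1{\xi_i-\xi_k}+R(\xi_i,\xi_k)\Big).$$

Since $\Gamma$ is Lipschitz,

$$|R|\le C,\qquad|R(\xi_j,\xi_k)-R(\xi_i,\xi_k)|\le C\frac{|\xi_j-\xi_i|}{|\xi_i-\xi_k|}. \tag{11}$$

The function $\tilde b$ has a concave Dini modulus $\omega$, and we may assume $\omega(s)\ge\sqrt s$.

*The barrier.* Define $\Omega$ by $\Omega(0)=0$ and $\Omega'(s)=1+\int_0^s\omega(\tau)\,d\tau/\tau$. Put $A=\Omega'(2)$ and $\varrho(t)=\varepsilon\sqrt t$. We claim that for some small $\varepsilon$, independent of $n$,

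$$\xi_j-\xi_i>\varrho(t)\,\Omega\big((j-i)/n\big)\qquad\text{for all }i<j. \tag{12}$$

This holds at $t=0$. Suppose it first fails at a time $t\le T$, with equality for the pair $i<j$. Put $m=j-i$ and $s=m/n$.

The singular terms contribute to $\dot\xi_j-\dot\xi_i$ the amount

$$\frac1n\sum_{l\ge1}\Big[\frac1{\xi_{i+l}-\xi_i}-\frac1{\xi_{j+l}-\xi_j}\Big]+\frac1n\sum_{l\ge1}\Big[\frac1{\xi_j-\xi_{j-l}}-\frac1{\xi_i-\xi_{i-l}}\Big],$$

where fractions with an index outside $\{1,\dots,n\}$ are omitted. Every bracket is nonnegative, because $\xi_j-\xi_i$ is the smallest gap between particles $m$ indices apart.

For $l\le m$ and $\tau=l/n$, the non-strict form of (12) gives

$$\xi_{i+l}-\xi_i\le\varrho\,\big(\Omega(s)-\Omega(s-\tau)\big),\qquad\xi_{j+l}-\xi_j\ge\varrho\,\big(\Omega(s+\tau)-\Omega(s)\big),$$

the second whenever $j+l\le n$. Since $\Omega''(s)=\omega(s)/s$ is nonincreasing, the $l$-th bracket of the first sum is at least

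$$\frac{\Omega(s+\tau)-2\Omega(s)+\Omega(s-\tau)}{\varrho A^2\tau^2}\ge\frac{\omega(s)}{2s\varrho A^2}.$$

So the singular terms contribute at least $\omega(s)/(2A^2\varrho)$.

We also have $|\xi_k-\xi_i|\ge\varrho|k-i|/n$ and $\xi_j-\xi_i\le A\varrho s$. By (11), the terms in $R$ contribute in absolute value at most

$$\frac Cn\sum_{l=1}^n\min(1,m/l)\le Cs\big(1+\log(1/s)\big)\le C\omega(s).$$

The drift contributes in absolute value at most $\omega(s)$, provided $A\varepsilon\sqrt T\le1$. Finally, $\dot\varrho\,\Omega(s)\le\varepsilon^2A\,\omega(s)/(2\varrho)$. Therefore

$$\frac d{dt}\big(\xi_j-\xi_i-\varrho\,\Omega(s)\big)\ge\frac{\omega(s)}\varrho\Big(\frac1{2A^2}-C\varepsilon\sqrt T-\frac{\varepsilon^2A}2\Big).$$

This is positive for small $\varepsilon$, which is impossible at a first contact time. So (12) holds, and the particle system extends to $[0,T]$.

*The limit.* By (12), the empirical measure $m^n_t$ of the $x_i$ gives mass at most $C\ell/\sqrt t+1/n$ to any interval of length $\ell$. For tame $f$,

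$$\frac d{dt}m^n_t(f)=V_{m^n_t}(f')-\frac1{2n}\int f''(x)G(x,x)\,m_t^n(dx).$$

Lemma 5, applied with $V^n=V$, gives a limiting solution. It inherits the density bound. ∎

**Proposition 10.** Under (b′), the solution from $\mu_0\in\mathcal P_1$ is unique.

*Proof.* Let $\mu$ be the solution of Lemma 9, so that we may take $r(t)=c\sqrt t$ in Proposition 8. Let $\nu$ be any solution with $\nu_0=\mu_0$, and put $d(t)=d_K(\mu_t,\nu_t)$. We have

$$\partial_1K(x,y)\le\frac C{|x-y|}-\frac c{|x-y|^2}\le\frac{L}{1+|x-y|}$$

for some $L$. So (K1) and (K2) hold. There are no kinks, and by Lemma 7 there are no atoms for a.e. $t$.

For $u\in S$ and $v\notin S$ we then have $y_v\notin[x_u,y_u]$ and $x_u\notin[y_v,x_v]$. Hence

$$\Delta(u,v)=\big[K(y_u,y_v)-K(x_u,y_v)\big]+\big[K(x_v,x_u)-K(y_v,x_u)\big]\le Lz_u+\int_{y_v}^{x_v}\frac{L\,d\xi}{1+|\xi-x_u|}.$$

Let $N(\xi)=|\{v\in J:y_v\le\xi<x_v\}|$. Then $N\le d+\kappa$ and $\int N\,d\xi=\int z_-\le C$. Integrate in $v$, and split the $\xi$-integral at $|\xi-x_u|=1/(d+\kappa)$. This gives

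$$\int_{J\setminus S}\Delta(u,v)\,dv\le Lz_u+C_1\Psi(d+\kappa),\qquad\Psi(m)=m\log(e+1/m),$$

with $C_1$ independent of $\kappa$.

Fix $\varepsilon\in(0,1)$. Since $1/r$ is integrable, we can define $\kappa$ by

$$r\dot\kappa=\varepsilon+C_1\Psi(d+\kappa),\qquad\kappa(0)=\varepsilon.$$

We work on any interval $[0,T']$ on which $\kappa<1$. By uniform continuity, $b(y)-b(x)\le\varepsilon+C_\varepsilon(y-x)$ for $x\le y$. So (5) gives $D\le(C_\varepsilon+L)E$. Since $E(0)=0$, we get $E\equiv0$, that is, $F-H\le\kappa$.

The reflection $x\mapsto-x$ preserves all hypotheses, all constants and $d$. So also $H-F\le\kappa$, and therefore $d\le\kappa$. It follows that $r\dot\kappa\le(1+2C_1)\Psi(\kappa)$, whence

$$\int_\varepsilon^{\kappa(t)}\frac{dm}{\Psi(m)}\le(1+2C_1)\int_0^T\frac{ds}{r(s)}<\infty.$$

The function $1/\Psi$ is not integrable at $0$. So for small $\varepsilon$ we have $\kappa<1$ on all of $[0,T]$, and $\kappa(T)\to0$ as $\varepsilon\to0$. Hence $d\equiv0$. ∎

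## 7. Proof of Theorem 1

By Proposition 6, only uniqueness remains. We first check the hypotheses of Theorem 2 in two situations. Note that (K1) holds whenever $g^2$ and $h^2$ are Lipschitz, and that

$$\partial_1K(x,y)=\frac{(x-y)\,\partial_1G(x,y)-G(x,y)}{(x-y)^2}. \tag{13}$$

*Bounded Lipschitz $g,h$.* Here $\sqrt G$ is $\ell$-Lipschitz in each variable for some $\ell$. So $|\partial_1G|\le2\ell\sqrt G$, and (13) is at most $\ell^2$. If $G(a,a)=0$, then $G(y,a)\le\ell^2(y-a)^2$, so there are no kinks.

*Lipschitz $g^2,h^2$, with $G(x,y)-Lx^2$ concave in $x$.* Concavity gives

$$0\le G(y,y)\le G(x,y)+(y-x)\,\partial_1G(x,y)+L(x-y)^2,$$

which implies (K2). If $a$ is interior and $G(a,a)=0$, then $0\le G(y,a)\le p(y-a)+L(y-a)^2$ for some $p$. Taking $y$ on both sides of $a$ forces $p=0$, so there are no kinks.

We now treat each case.

- **(a′)** follows from Theorem 2(1).
- **(a).** By Lemma 4(3), all solutions in $I$ lie in one compact subinterval. One of the two situations above holds there, so Theorem 2(1) applies.
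- **(b′)** is Proposition 10.
- **(b).** All solutions lie in some $[-R,R]$. Extend $g,h,b$ by constants outside this interval. The solutions still solve the modified equation, which satisfies (b′).
- **(c)** follows from Theorem 2(2), since the second situation holds with $L=0$.
- **(d).** Here $G=\beta(|x|+|y|)$. The numerator of (13) is $-\beta(y\operatorname{sgn}x+|y|)\le0$, and $0$ is the only kink. If $\mu_t\{0\}>0$, then
$$\Big|\int K(0,y)\,\mu_t(dy)\Big|\le\beta(1-\mu_t\{0\})<|b(0)|,$$
so $v_{\mu_t}(0)\ne0$. By Lemma 7(2), every solution is admissible. Theorem 2(2) applies. ∎

## 8. Proof of Theorem 3

**Part 1.** We extend the gluing construction of [MP, §6] to nonconstant drifts. Put $\lambda_\pm=\frac12(1-m\pm b(0)/\beta)>0$.

Let $\mu^+$ be a solution from $\delta_0$ for the kernel $\lambda_+\beta(x_++y_+)$ and the drift $b^+(x)=b(x_+)+\beta(1-\lambda_+)$. It exists by §3.2. Write $V^+$ for the corresponding functional, and note that $b^+(0)=\beta(\lambda_++m)\ge\beta\lambda_+$.

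Take $f\in C^2$ nonincreasing, zero on $[0,\infty)$, positive on $(-\infty,0)$ and constant near $-\infty$. Then

$$V^+_{\mu^+}(f')=\int_{x<0}f'(x)\Big(b^+(0)-\beta\lambda_+\int_{y>0}\frac y{y-x}\,\mu^+(dy)\Big)\mu^+(dx)\le0.$$

So $\mu^+$ is carried by $[0,\infty)$. As in case (d), Lemma 7(2) shows that it has no atom at $0$ for a.e. $t$.

By reflection, there is a solution $\mu^-$ in $(-\infty,0]$ from $\delta_0$, with kernel $\lambda_-G$, drift $b-\beta(1-\lambda_-)$ and functional $V^-$. It too has no atom at $0$ for a.e. $t$.

Put $\mu=\lambda_+\mu^++m\delta_0+\lambda_-\mu^-$. For $y\le0\le x$ we have $\phi[x,y]G(x,y)=\beta(\phi(x)-\phi(y))$. Expanding the double integral gives

$$V_\mu(\phi)=\lambda_+V^+_{\mu^+}(\phi)+\lambda_-V^-_{\mu^-}(\phi)+m\,\phi(0)\big(b(0)-\beta\lambda_++\beta\lambda_-\big).$$

The last term vanishes, so $\mu$ solves (E). Solutions with $m=0$ are admissible, so there is only one, by Theorem 2(2).

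**Part 2.** Choose a bounded $\gamma$-Hölder function $g\ge0$ that vanishes on $(-\infty,0]$ and satisfies $\beta g(x)^4=4x(x+|x-1|^\gamma)$ near $1$. Let $h(x)=g(-x)$ and $b(x)=-x$.

Then $G$ vanishes on the diagonal. For $x_t>0$, the path $\frac12(\delta_{x_t}+\delta_{-x_t})$ solves (E) whenever

$$\dot x=-x+\frac{\beta g(x)^4}{4x}.$$

Near $1$ this reads $\dot x=|x-1|^\gamma$, which has more than one solution with $x_0=1$. ∎
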